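\documentclass[12pt]{article}
\usepackage[left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\rz}{\R^{n\times d}}
\newcommand{\ab}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\bt}{\bar t}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\inc}[3]{{}^{#1}{#2}^{#3}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

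\begin{document}

\title{A Sharp Characterization of Solutions of Quadratic BSDEs and the Closure
of the Solution Set Beyond Quadratic Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jackson and \v Zitkovi\'c characterized the solutions of a quadratic BSDE, among
It\^o processes, by a submartingale property under $f$-subharmonic functions. We
prove the characterization among all continuous adapted processes, in every
dimension and for every continuous driver of locally quadratic growth. For
drivers that do not depend on time, this growth condition is also necessary. We
then determine what the submartingale property describes when there is no growth
condition. If the driver is Lipschitz in $y$ and continuous in $t$, uniformly in
$z$, it describes exactly the ucp limits of solutions.
\end{abstract}

\section{Introduction}
The theory of backward stochastic differential equations (BSDEs)
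\begin{equation}\label{bsde}
  dY_t=-f(t,Y_t,Z_t)\,dt+Z_t\,dB_t,\qquad Y_t\in\R^n,\ Z_t\in\rz,
\end{equation}
was developed for Lipschitz drivers by Pardoux and Peng \cite{PP}, and for scalar
drivers of quadratic growth in $z$ by Kobylanski \cite{Kob}. Quadratic systems
are understood only under further conditions; see \cite{Tev,XZ} and, for a recent
contribution, \cite{Wang}. For scalar convex drivers of faster growth, Delbaen,
Hu and Bao \cite{DHB} showed that existence, uniqueness and monotone stability
all fail.

Martingales on a manifold solve a particular quadratic system \cite{Dar95}. They
can be recognized by the fact that local convex functions turn them into local
submartingales, and for this reason they are closed under uniform convergence in
probability (ucp); see Darling \cite{Dar82} and \'Emery \cite[Chapter IV]{Eme}.
Related ideas appear in \cite{Bla} for BSDEs on manifolds and in \cite{BE} for
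scalar quadratic semimartingales.

Jackson and \v Zitkovi\'c \cite{JZ} carried this point of view over to general
quadratic drivers. They introduced $f$-subharmonic functions, and called $Y$ a
local $f$-martingale if each of these functions turns $(t,B,Y)$ into a local
submartingale. Their main result \cite[Theorem 2.5]{JZ} says that an \emph{It\^o
process} is a local $f$-martingale exactly when it solves \eqref{bsde}, provided
that $f$ is continuous and
\begin{equation}\label{JZass}
  |f(t,y,z)-f(t,y,z')|\le\kappa(|y|)(1+|z|+|z'|)\,|z-z'|
\end{equation}
for a continuous increasing $\kappa$. The restriction to It\^o processes matters,
because that class is not closed under ucp convergence. It is removed in
\cite[Corollary 2.12 and Remark 2.13]{JZ} when $n=1$, under a local form of the
structural condition (AB) of \cite{XZ}, and for triangular drivers. The closure
theorem \cite[Theorem 3.1]{JZ} also assumes (AB) locally. Whether a local
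$f$-martingale of a general quadratic system can have a singular drift is left
open there, and we know of no later work on the question.

\subsection{Our results}
Theorem \ref{main} shows that no structural condition is needed. If $f$ is
continuous and of locally quadratic growth, then every local $f$-martingale is an
It\^o process and solves \eqref{bsde}. Condition \eqref{JZass} is not needed
either. The theorem also has a converse. For a continuous driver $f(y,z)$, the
characterization holds on all stochastic intervals \emph{if and only if} $f$ has
locally quadratic growth. For time-dependent drivers, quadratic growth is
necessary on a dense open set, but it is not necessary everywhere.

Two further results describe the local $f$-martingales of a superquadratic
driver. Theorem \ref{cone} applies when the directions of superquadratic growth
at each point lie in an open half-space. The local $f$-martingales are then the
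solutions of \eqref{bsde} with an added finite-variation term, which pushes only
in the cone spanned by those directions. Theorem \ref{closure} states that
\[
  \{\text{local $f$-martingales}\}=\text{the ucp closure of }\{\text{solutions}\}
\]
under a Lipschitz condition in $y$ and a continuity condition in $t$, with no
growth, convexity or continuity condition in $z$. It covers, for example, every
Borel driver $f(z)$. Examples show that the identity fails for general continuous
drivers.

Several of our tools have older sources. Adding a multiple of $|y-\by|^2$ to a
linear function is the classical way to produce convex functions on a manifold
\cite{Dar82,Eme}. Majorizing the driver by a paraboloid centered at a given value
of $z$, and using the Brownian variable to place that center, comes from
\cite[Lemmas 2.7 and 2.8]{JZ}. The approximation in Theorem \ref{closure} uses
the rapid switching of the Filippov--Wa\.zewski relaxation theorem (see \cite{AC},
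and \cite[Section 2.4]{BB} for a version with uncontrolled diffusion
coefficient). That a superquadratic drift can outrun the noise is the mechanism
behind \cite{DHB}.

\subsection{Organization of the paper}
Section 2 contains the definitions, the characterization and its converse.
Section 3 treats stability under ucp convergence and then identifies the closure
of the set of solutions.

\subsection{Notation and conventions}
We fix $T\in(0,\infty)$ and a $d$-dimensional Brownian motion $B$ with its
augmented filtration. Stopping times take values in $[0,T]$. We write
$\D=[0,T]\times\R^n$; subsets of $\D$ and of $[0,T]\times\R^d\times\R^n$ carry the
relative topology. Norms and inner products are Euclidean, also for matrices, and
$z^i$ is the $i$-th row of $z\in\rz$. The class $\sP^p$ consists of the
progressive processes $Z$ with $\int_0^T|Z_t|^p\,dt<\infty$, a.s. The polar of
$P\subseteq\R^n$ is $P^\circ=\{v:\ab{p,v}\le0\text{ for all }p\in P\}$.

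For stopping times $\sigma\le\tau$ we put
$\inc{\sigma}{X}{\tau}_t=X_{(t\vee\sigma)\wedge\tau}-X_\sigma$, understood as $0$
on $\{\sigma=\tau\}$. We call $X$ a semimartingale or a local submartingale
\emph{on $[\sigma,\tau]$} if $\inc{\sigma}{X}{\tau}$ is one. We say that $X$
\emph{stays in $U$ on $[\sigma,\tau]$} if $X_t\in U$ for all $t\in[\sigma,\tau]$,
a.s.\ on $\{\sigma<\tau\}$. When no interval is named, it is $[0,T]$.

\section{A characterization of solutions}

\subsection{Basic assumptions}
A \textbf{driver} is a Borel function $f:\D\times\rz\to\R^n$. A continuous adapted
process $Y$ is a \textbf{solution} on $[\sigma,\tau]$ if \eqref{bsde} holds on
that interval for some $Z\in\sP^2$ with
$\int_\sigma^\tau|f(t,Y_t,Z_t)|\,dt<\infty$, a.s. As in \cite{JZ}, no terminal
value is prescribed.

\begin{defn}
The driver $f$ is \textbf{quadratic at} a point of $\D$ if there are a
neighborhood $U$ of that point and a constant $M$ such that
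$|f(t,y,z)|\le M(1+|z|^2)$ on $U\times\rz$. It is \textbf{locally quadratic} if
it is quadratic at every point.
\end{defn}

To record how this can fail, let $V(t,y)$ be the set of all limits
\begin{equation}\label{V}
  v=\lim_k\frac{f(t_k,y_k,z_k)}{|f(t_k,y_k,z_k)|},\quad\text{where }
  (t_k,y_k)\to(t,y)\text{ and }\frac{|f(t_k,y_k,z_k)|}{1+|z_k|^2}\to\infty .
\end{equation}
By a diagonal argument, $V$ has a closed graph. The set $V(t,y)$ is empty exactly
when $f$ is quadratic at $(t,y)$. Let $C(t,y)$ be the convex cone generated by
$V(t,y)\cup\{0\}$.

\begin{defn}
The driver $f$ is \textbf{pointed} if for each $(t,y)\in\D$ there is $q\in\R^n$
such that $\ab{q,v}<0$ for all $v\in V(t,y)$.
\end{defn}

In that case $C(t,y)$ is closed, because $\conv V(t,y)$ is compact and misses the
origin. Locally quadratic drivers are pointed. So is every continuous driver each
of whose components is convex or concave in $z$, whatever its growth.

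\subsection{Subharmonic functions and local $f$-martingales}
For a $C^{1,2,2}$-function $\phi(t,x,y)$ on an open set
$\dom\phi\subseteq[0,T]\times\R^d\times\R^n$, and for $z\in\rz$, put
\[
  \sA\phi(t,x,y;z)=\phi_t+\tfrac12\Delta_x\phi+\sum_{i,j}\phi_{x_jy^i}z^i_j
  +\tfrac12\sum_{i,i'}\phi_{y^iy^{i'}}\ab{z^i,z^{i'}} .
\]
Given $Y$, we write $\Xi_t=(t,B_t,Y_t)$. If $dY=-dA+Z\,dB$ with $A$ continuous and
of finite variation, It\^o's formula shows that the finite-variation part of
$\phi(\Xi)$ is
\begin{equation}\label{ito}
  \sA\phi(\Xi_t;Z_t)\,dt-\ab{\nabla_y\phi(\Xi_t),dA_t}.
\end{equation}
We state the definitions of \cite{JZ} for an arbitrary set $G$ in place of the
graph of $f$, because Section 3 requires multivalued drivers.

\begin{defn}
Let $G\subseteq\D\times\rz\times\R^n$.
\begin{enumerate}
\item The function $\phi$ is \textbf{$G$-subharmonic} if
$\ab{\nabla_y\phi(t,x,y),a}\le\sA\phi(t,x,y;z)$ whenever $(t,x,y)\in\dom\phi$ and
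$(t,y,z,a)\in G$.
\item A continuous adapted process $Y$ is a \textbf{local $G$-martingale} on
$[\sigma,\tau]$ if, for every $G$-subharmonic $\phi$, the process $\phi(\Xi)$ is a
local submartingale on each stochastic interval
$[\sigma',\tau']\subseteq[\sigma,\tau]$ on which $\Xi$ stays in $\dom\phi$.
\end{enumerate}
When $G$ is the graph of a driver $f$, we write $f$ in place of $G$.
\end{defn}

The test intervals in \cite{JZ} are half-open. We close them so that $\phi$ is
defined at the right endpoint. This asks less of $Y$, so our conclusions about
local $f$-martingales apply also to those of \cite{JZ}.

\subsection{The main result}

\begin{thm}[Main]\label{main}
Let $f$ be a continuous driver, with $n$ and $d$ arbitrary.
\begin{enumerate}
\item Suppose that $f$ is locally quadratic. Then, for all stopping times
$\sigma\le\tau$, a continuous adapted process is a local $f$-martingale on
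$[\sigma,\tau]$ if and only if it is a solution on $[\sigma,\tau]$.
\item Conversely, suppose that this equivalence holds for all $\sigma\le\tau$.
Then $f$ is quadratic at every point of a dense open subset of $\D$. If $f$ does
not depend on $t$, then $f$ is locally quadratic.
\end{enumerate}
If $|f(t,y,0)|\le M(1+|y|)$ for some $M$, then in part 2 it is enough to assume
the equivalence on $[0,T]$.
\end{thm}

Part 1 is a special case of a result that allows superquadratic growth. Call $Y$
a \textbf{generalized solution} on $[\sigma,\tau]$ if, on that interval,
\begin{equation}\label{gen}
  dY_t=-f(t,Y_t,Z_t)\,dt-dK_t+Z_t\,dB_t,\qquad
  \frac{dK}{|dK|}(t)\in C(t,Y_t)\quad|dK|\text{-a.e.}
\end{equation}
Here $Z\in\sP^2$, $\int_\sigma^\tau|f(t,Y_t,Z_t)|\,dt<\infty$ a.s., and $K$ is
continuous, adapted and of finite variation, with total variation measure $|dK|$.

\begin{thm}\label{cone}
Let $f$ be continuous and pointed. A continuous adapted process is a local
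$f$-martingale on $[\sigma,\tau]$ if and only if it is a generalized solution on
$[\sigma,\tau]$.
\end{thm}

\begin{rmk}\label{after}\
\begin{enumerate}
\item Condition \eqref{JZass} makes a continuous driver locally quadratic, so
Theorem \ref{main} contains \cite[Theorem 2.5 and Corollary 2.12]{JZ}. It applies,
for instance, to $f=(|z^2|^2,|z^1|^2)$. This driver fails (AB), which asks for
vectors $\alpha$ that positively span $\R^2$ and satisfy
$\ab{\alpha,f}\le\mathrm{const}+\frac12|\alpha^Tz|^2$. Indeed, taking $z$ large
with $\alpha^Tz=0$ forces $\alpha^1+\alpha^2\le0$.
\item The last assertion of part 2 is false for time-dependent drivers. Let $n=1$,
let $E\subseteq[0,T]$ be nonempty, closed and countable, and put
\[
  f(t,y,z)=-|z|^3/\max\big(1,\dist(t,E)\,|z|\big).
\]
Then $V(t,y)=\{-1\}$ for $t\in E$, and $V(t,y)=\emptyset$ otherwise. In
\eqref{gen} the measure $|dK|$ has no atoms and is carried by $E$, so it vanishes.
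By Theorem \ref{cone} the characterization holds, although $f$ is not locally
quadratic. We do not have an exact analytic criterion for all time-dependent
drivers. Corollary \ref{equiv} gives one for a large class of them.
\end{enumerate}
\end{rmk}

\subsection{Proofs of Theorems \ref{main} and \ref{cone}}
We begin with a form of the localization lemma \cite[Lemma 3.5]{Eme}.

\begin{lem}\label{local}
Let $X$ be a continuous adapted process with values in a closed subset of a
Euclidean space. Let $\mathcal U$ be a family of relatively open sets in whose
union $X$ stays on $[\sigma,\tau]$. Then there are sets $U_k\in\mathcal U$ and
stopping times $\sigma=T_0\le T_1\le\dots\le\tau$ such that $T_k=\tau$ for large
$k$, a.s., and $X$ stays in a fixed compact subset of $U_k$ on $[T_k,T_{k+1}]$.
\end{lem}

\begin{proof}
Cover the union by countably many open balls, each with closure in a member of
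$\mathcal U$. List them as $O_0,O_1,\dots$, with each ball repeated infinitely
often, and put $T_{k+1}=\tau\wedge\inf\{t\ge T_k:X_t\notin O_k\}$. Suppose that
$T_k<\tau$ for all $k$, and let $T_\infty=\lim T_k$. The path lies in one ball $O$
at all times near $T_\infty$. For large $k$ with $O_k=O$ we get $T_{k+1}=\tau$ or
$T_{k+1}>T_\infty$, a contradiction.
\end{proof}

\begin{lem}\label{easy}
Let $f$ be any driver. If $\phi$ is $f$-subharmonic, then
$\ab{\nabla_y\phi(t,x,y),v}\le0$ for all $(t,x,y)\in\dom\phi$ and $v\in C(t,y)$.
Every generalized solution on $[\sigma,\tau]$ is a local $f$-martingale there.
\end{lem}

\begin{proof}
Along a sequence as in \eqref{V}, the quantity
$\ab{\nabla_y\phi(t_k,x,y_k),f(t_k,y_k,z_k)}$ is at most a constant times
$1+|z_k|^2$. Dividing by $|f(t_k,y_k,z_k)|$ and passing to the limit gives the
first claim. It follows that the measure \eqref{ito} is nonnegative when
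$dA=f\,dt+dK$.
\end{proof}

Now fix $G\subseteq\D\times\rz\times\R^n$. We call
$(p,w,c)\in\R^n\times\rz\times\R$ a \textbf{majorant} at $(\bt,\by)$ if there are
$\lambda\ge0$ and a neighborhood $U$ of $(\bt,\by)$ such that
\begin{equation}\label{maj}
  \ab{p,a}\le c+\lambda|z-w|^2\quad\text{for all $(t,y,z,a)\in G$ with }(t,y)\in U.
\end{equation}
Let $P(\bt,\by)$ be the set of vectors $p$ that occur in a majorant at
$(\bt,\by)$. It is a convex cone. For $p\in P(\bt,\by)$, any $w$ can be used if $c$
is large enough.

If $P(\bt,\by)$ has an interior point, then by scaling it contains the $2n$ points
$q\pm\sqrt n\,e_i$ for some $q$. Since $|a|\le\sqrt n\max_i|a^i|$, there are then
$M\ge0$ and a neighborhood $U$ of $(\bt,\by)$ such that
\begin{equation}\label{coerc}
  |a|+\ab{q,a}\le M(1+|z|^2)\quad\text{for all $(t,y,z,a)\in G$ with }(t,y)\in U.
\end{equation}
The term $|a|$ in this inequality absorbs the gradient of the quadratic part of
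our test functions.

\begin{lem}\label{test}
Suppose that \eqref{coerc} holds near $(\bt,\by)$, and let $(p,w,c)$ be a majorant
there. Then there is $M'$ with the following property. For every $\bx\in\R^d$ and
$\delta>0$ there is $\Lambda\ge0$ such that
\begin{equation}\label{phi}
  \phi(t,x,y)=\ab{p+\delta q,y}+\Lambda\,|y-\by-w(x-\bx)|^2+(c+\delta M')\,t
\end{equation}
is $G$-subharmonic on a neighborhood of $(\bt,\bx,\by)$. If $w=0$, the
neighborhood can be taken to contain all values of $x$.
\end{lem}

\begin{proof}
Choose $M'\ge0$, $\lambda$ and an open $U$ so that \eqref{maj} and
$|a|+\ab{q,a}\le M'(1+|z-w|^2)$ both hold over $U$. Put
$\Lambda=\lambda+\delta M'$ and $\eta=y-\by-w(x-\bx)$, and let
$\dom\phi=\{(t,y)\in U,\ 2\Lambda|\eta|<\delta\}$. Differentiation gives
\[
  \sA\phi=c+\delta M'+\Lambda|z-w|^2,\qquad
  \nabla_y\phi=p+\delta q+2\Lambda\eta .
\]
On $\dom\phi$, for $(t,y,z,a)\in G$, we therefore have
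\[
  \ab{\nabla_y\phi,a}\le\ab{p,a}+\delta\big(\ab{q,a}+|a|\big)
  \le c+\delta M'+(\lambda+\delta M')|z-w|^2=\sA\phi.\qedhere
\]
\end{proof}

\begin{prop}\label{structure}
Suppose that $P(t,y)$ has nonempty interior for every $(t,y)\in\D$, and let $Y$ be
a local $G$-martingale on $[\sigma,\tau]$. Then, on that interval,
\begin{equation}\label{decomp}
  dY_t=-b_t\,dt-dK_t+Z_t\,dB_t,
\end{equation}
where $b\in\sP^1$, $Z\in\sP^2$, and $K$ is continuous, adapted and of finite
variation, with $|dK|$ singular with respect to $dt$. Moreover, almost surely,
\begin{enumerate}
\item for a.e.\ $t\in[\sigma,\tau]$, we have $\ab{p,b_t}\le c$ for every majorant
of the form $(p,Z_t,c)$ at $(t,Y_t)$;
\item for $|dK|$-a.e.\ $t\in[\sigma,\tau]$, the direction $\nu=dK/|dK|$ satisfies
$\nu_t\in P(t,Y_t)^\circ$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: $Y$ is a semimartingale.} Fix $(\bt,\by)$, take $q$ from
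\eqref{coerc}, and choose a basis $p_1,\dots,p_n$ of $\R^n$ inside $P(\bt,\by)$.
Let $\delta>0$ be so small that the vectors $p_i+\delta q$ still form a basis.
Lemma \ref{test} with $w=0$ gives functions $\psi^i(y)+c_it$ which are
$G$-subharmonic for $(t,y)$ near $(\bt,\by)$ and satisfy
$\nabla\psi^i(\by)=p_i+\delta q$. By the inverse function theorem,
$\psi=(\psi^1,\dots,\psi^n)$ is a smooth diffeomorphism near $\by$.

Cover $\D$ by product neighborhoods on which both properties hold, and apply Lemma
\ref{local} to $(t,Y_t)$. On $[T_k,T_{k+1}]$ each $\psi^i(Y_t)+c_it$ is a local
submartingale. Hence $\psi(Y)$ is a semimartingale there, and so is
$Y=\psi^{-1}(\psi(Y))$. Since $T_k=\tau$ for large $k$, $Y$ is a semimartingale on
$[\sigma,\tau]$. Martingale representation and the Lebesgue decomposition give
\eqref{decomp}.

\emph{Step 2: one null set for all test functions.} We claim that, almost surely,
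there are a $dt$-null set and a $|dK|$-null set outside which, respectively,
\begin{equation}\label{jets}
  \ab{\nabla_y\phi(\Xi_t),b_t}\le\sA\phi(\Xi_t;Z_t)
  \qquad\text{and}\qquad
  \ab{\nabla_y\phi(\Xi_t),\nu_t}\le0
\end{equation}
hold for $t\in(\sigma,\tau)$ and \emph{all} $G$-subharmonic $\phi$ with
$\Xi_t\in\dom\phi$.

Fix an open ball $O$ with rational center and radius, and a $G$-subharmonic $\phi$
with $\overline O\subseteq\dom\phi$. For rational $r$, consider the stochastic
interval that starts at $(r\vee\sigma)\wedge\tau$ and ends when $\Xi$ is next
outside $O$, or at $\tau$ if that comes first. On it, the measure \eqref{ito} with
$dA=b\,dt+dK$ is nonnegative. Hence so are its absolutely continuous and singular
parts. These intervals cover $\{t\in(\sigma,\tau):\Xi_t\in O\}$, so \eqref{jets}
holds almost everywhere on that set.

The $G$-subharmonic functions with $\overline O\subseteq\dom\phi$ form a separable
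set for uniform convergence on $\overline O$ of the derivatives appearing in
\eqref{jets}, and \eqref{jets} survives such limits. As there are countably many
balls $O$, the claim follows.

\emph{Step 3.} Fix $(t,\omega)$ at which the first inequality in \eqref{jets}
holds for all $\phi$, and let $(p,Z_t,c)$ be a majorant at $(t,Y_t)$. Use the
function \eqref{phi} with $(\bt,\bx,\by)=\Xi_t$ and $w=Z_t$. This gives
$\ab{p+\delta q,b_t}\le c+\delta M'$, and $\delta\to0$ proves assertion 1. In the
same way, the second inequality gives $\ab{p+\delta q,\nu_t}\le0$ for each
$p\in P(t,Y_t)$, which proves assertion 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
One implication is Lemma \ref{easy}. For the other, let $G$ be the graph of $f$.
We first establish two facts.

(a) \emph{$P(t,y)$ has nonempty interior, and $P(t,y)^\circ\subseteq C(t,y)$.} Let
$P_0$ be the set of $p$ with $\ab{p,v}<0$ for all $v\in V(t,y)$. It is nonempty
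because $f$ is pointed, and open because $V(t,y)$ is compact. If $p\notin P(t,y)$,
there are $(t_k,y_k)\to(t,y)$ and $z_k$ with
$\ab{p,f(t_k,y_k,z_k)}>k(1+|z_k|^2)$. A subsequence produces $v\in V(t,y)$ with
$\ab{p,v}\ge0$. Thus $P_0\subseteq P(t,y)$. The closure of $P_0$ is
$C(t,y)^\circ$, so $P_0^\circ=C(t,y)$ by the bipolar theorem.

(b) \emph{If $p\in P(t,y)$ and $c>\ab{p,f(t,y,w)}$, then $(p,w,c)$ is a majorant
at $(t,y)$.} By continuity there is $r>0$ such that $\ab{p,f(t',y',z)}\le c$ for
$(t',y')$ near $(t,y)$ and $|z-w|\le r$. For $|z-w|>r$ we have
$\ab{p,f(t',y',z)}\le M(1+|z|^2)\le c+\lambda|z-w|^2$ once $\lambda$ is large.

Let $Y$ be a local $f$-martingale on $[\sigma,\tau]$ and write $f_t=f(t,Y_t,Z_t)$.
By (a), Proposition \ref{structure} applies. By (b), $b_t-f_t\in P(t,Y_t)^\circ$
for a.e.\ $t$. Hence both $b_t-f_t$ and $\nu_t$ lie in $C(t,Y_t)$, almost
everywhere for the respective measures.

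It remains to check that $f_t$ is integrable. While $(t,Y_t)$ is in an open set
$U$ as in \eqref{coerc}, we have $q\in P(t,Y_t)$, and so
$\ab{q,b_t}\le\ab{q,f_t}$. Therefore
\[
  |f_t|\le M(1+|Z_t|^2)-\ab{q,f_t}\le M(1+|Z_t|^2)+|q|\,|b_t| .
\]
Each path is covered by finitely many such sets, so
$\int_\sigma^\tau|f_t|\,dt<\infty$. Now \eqref{gen} holds with
$K+\int(b_t-f_t)\,dt$ in place of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f$ is locally quadratic, then it is pointed and $C\equiv\{0\}$. So part 1
follows from Theorem \ref{cone}. For part 2, Lemma \ref{easy} shows that it is
enough to construct a generalized solution which is not a solution, whenever one
of the conclusions fails.

\emph{The dense open set.} The set $N=\{(t,y):V(t,y)\ne\emptyset\}$ is closed.
Suppose that it has an interior point. Cover the unit sphere by finitely many caps
of the form $S=\{v:|v|=1,\ \ab{v,e}\ge\frac12\}$, with $|e|=1$. Then $N$ is a
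finite union of the closed sets $\{V\cap S\ne\emptyset\}$, so one of these
contains a neighborhood of some $(t_0,y_0)$ with $0<t_0<T$. On that neighborhood,
$W(t,y)=\conv(V(t,y)\cap S)$ is bounded and upper semicontinuous, with nonempty
compact convex values.

A differential inclusion whose right-hand side has these properties has a local
absolutely continuous solution \cite[Chapter 2, Section 1]{AC}. So there is a path
$\gamma$ on an interval $[t_0,t_1]$, $t_1>t_0$, with
\[
  \gamma'(t)\in-f(t,\gamma(t),0)-W(t,\gamma(t))\quad\text{a.e.}
\]
The deterministic process $Y=\gamma$ satisfies \eqref{gen} on $[t_0,t_1]$ with
$Z=0$ and $\ab{K',e}\ge\frac12$. By uniqueness of the semimartingale
decomposition, it is not a solution.

\emph{Drivers that do not depend on $t$.} Now $V$ depends on $y$ only. Suppose that
$v\in V(y_0)$, and let $e_1$ be the first basis vector of $\R^d$. Peano's theorem
gives $r>0$ and $u\in C^2([0,r];\R^n)$ with
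\begin{equation}\label{geod}
  \tfrac12u''=-f(u,u'e_1^T),\qquad u(0)=y_0,\qquad u'(0)=-v .
\end{equation}
Let $L_t=\max_{s\le t}(-B_{1,s})$, where $B_1$ is the first coordinate of $B$. Then
$R=B_1+L$ is a reflected Brownian motion and $dL$ is carried by $\{R=0\}$. Put
$\tau=T\wedge\inf\{t:R_t=r\}$, $Y_t=u(R_{t\wedge\tau})$ and
$Z_t=u'(R_{t\wedge\tau})e_1^T$. On $[0,\tau]$, It\^o's formula gives
\[
  dY_t=-f(Y_t,Z_t)\,dt-v\,dL_t+Z_t\,dB_t .
\]
Since $dL$ is carried by $\{Y=y_0\}$, $Y$ is a generalized solution. Since $dL$ is
singular and $L_\tau>0$ a.s., $Y$ is not even an It\^o process on $[0,\tau]$.

Finally, suppose that $|f(t,y,0)|\le M(1+|y|)$. Then solutions of $y'=-f(t,y,0)$
can be continued to all of $[0,T]$, forward and backward in time. We use them,
with $Z=0$, to extend the first example to $[0,T]$. In the second, we continue
after $\tau$ by $Y_t=\gamma(t-\tau)$, where $\gamma$ is one fixed solution with
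$\gamma(0)=u(r)$. Both extensions are generalized solutions on $[0,T]$ and are not
solutions.
\end{proof}

\section{Applications}

\subsection{Stability under ucp convergence}
The following observation is the argument of \cite[Theorem 3.1]{JZ}, in a form
that makes no assumption on the driver.

\begin{prop}\label{closed}
For every driver $f$, the local $f$-martingales are closed under ucp convergence.
In particular, if $f$ is continuous and locally quadratic, so are the solutions of
\eqref{bsde}.
\end{prop}

\begin{proof}
Let $Y^m$ be local $f$-martingales converging to $Y$. After passing to a
subsequence, the convergence is a.s.\ uniform. Let $\phi$ be $f$-subharmonic, and
let $\Xi=(t,B,Y)$ stay in $\dom\phi$ on $[\sigma,\tau]$. Let $r_t$ be the smaller
of $1$ and the distance from $\Xi_t$ to the complement of $\dom\phi$, and put
$\tau_m=\tau\wedge\inf\{t\ge\sigma:|Y^m_t-Y_t|\ge r_t/2\}$.

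Then $(t,B,Y^m)$ stays in $\dom\phi$ on $[\sigma,\tau_m]$, and $\tau_m=\tau$ for
large $m$, a.s. So the continuous local submartingales
$N^m=\inc{\sigma}{\phi(t,B,Y^m)}{\tau_m}$ converge a.s.\ uniformly to
$\inc{\sigma}{\phi(\Xi)}{\tau}$. The process $\sup_m|N^m|$ is continuous and starts
at $0$. Stopping when it reaches a given level, and using bounded convergence,
shows that the limit is a local submartingale. The second assertion follows from
Theorem \ref{main}.
\end{proof}

The next estimate is used twice below.

\begin{lem}\label{bound}
Let $X^m\to Y$ in ucp, where $dX^m=-a^m\,dt+Z^m\,dB$ with $a^m\in\sP^1$ and
$Z^m\in\sP^2$. Let $\theta_m$ be stopping times with $\pr[\theta_m<T]\to0$.
Suppose that each point of $\D$ has a neighborhood $U$, a vector $q$ and a constant
$M\ge0$ such that, for all large $m$,
\[
  |a^m_t|+\ab{q,a^m_t}\le M(1+|Z^m_t|^2)
  \quad\text{whenever $0<t<\theta_m$ and }(t,Y_t)\in U .
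\]
Then the sequence $\int_0^T(|a^m_t|+|Z^m_t|^2)\,dt$ is bounded in probability.
\end{lem}

\begin{proof}
Shrink the neighborhood $U$ of each point $(\bt,\by)$ so that
$|y-\by|\le\rho:=1/(8M+8)$ on it, and apply Lemma \ref{local} to $(t,Y_t)$. Since
$\pr[T_k<T]\to0$, it suffices to treat one interval $[T_k,T_{k+1}]$, with its own
$U$, $q$ and $M$. Put
\[
  \theta'_m=\theta_m\wedge\inf\{t:|X^m_t-Y_t|\ge\rho\},\qquad
  S_m=(\theta'_m\vee T_k)\wedge T_{k+1},
\]
so that $\pr[S_m\ne T_{k+1}]\to0$. On $[T_k,S_m]$ the process $X^m$ stays within
$2\rho$ of $\by$. For large $m$, the drift of
$\ab{q,X^m_t}+(M+1)|X^m_t-\by|^2+Mt$ on that interval is
\[
  M+(M+1)|Z^m|^2-\ab{q,a^m}-2(M+1)\ab{X^m-\by,a^m}\ \ge\ |Z^m|^2+\tfrac12|a^m| .
\]
The process itself is bounded there, uniformly in $m$. By localization and
monotone convergence, the expectation of
$\int_{T_k}^{S_m}(|a^m|+|Z^m|^2)\,dt$ is bounded uniformly in large $m$.
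\end{proof}

For quadratic drivers this gives a stronger form of closedness, in which the
driver may vary and the integrands converge too. For martingales on manifolds the
corresponding fact goes back to \cite{HYZ,AT}.

\begin{thm}\label{stab}
Let drivers $f^m$ converge locally uniformly to a continuous driver $f$. Suppose
that for each $r$ there is $M_r$ such that $|f^m(t,y,z)|\le M_r(1+|z|^2)$ for all
$m,t,z$ and $|y|\le r$. Let $(Y^m,Z^m)$ solve the equation with driver $f^m$, and
let $Y^m\to Y$ in ucp. Then $(Y,Z)$ solves \eqref{bsde} for some $Z\in\sP^2$, and
\[
  \int_0^T\Big(|Z^m_t-Z_t|^2+|f^m(t,Y^m_t,Z^m_t)-f(t,Y_t,Z_t)|\Big)dt\to0
  \quad\text{in probability.}
\]
\end{thm}

\begin{proof}
Put $a^m_t=f^m(t,Y^m_t,Z^m_t)$. Lemma \ref{bound} applies with $q=0$ and
$\theta_m=T\wedge\inf\{t:|Y^m_t-Y_t|\ge1\}$. With $\Delta=Y^m-Y^l$, It\^o's formula
gives
\begin{multline*}
  \int_0^T|Z^m-Z^l|^2dt=|\Delta_T|^2-|\Delta_0|^2\\
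  +2\int_0^T\ab{\Delta,a^m-a^l}\,dt-2\int_0^T\ab{\Delta,(Z^m-Z^l)\,dB}.
\end{multline*}
As $m,l\to\infty$, $\sup_t|\Delta_t|\to0$ in probability. By the lemma, the
Lebesgue integral on the right and the quadratic variation of the stochastic
integral tend to $0$ in probability as well. Hence $Z^m$ converges in $L^2(dt)$,
in probability, to some $Z\in\sP^2$.

Every subsequence has a further one along which, a.s., $Y^m\to Y$ uniformly and
$Z^m\to Z$ in $L^2(dt)$. Along it, $a^m\to f(\cdot,Y,Z)$ in Lebesgue measure, and
the $a^m$ are uniformly integrable in $t$. So they converge in $L^1(dt)$, and we
may pass to the limit in the equation.
\end{proof}

\subsection{The closure of the set of solutions}
By Proposition \ref{closed} and Lemma \ref{easy}, every ucp limit of solutions is a
local $f$-martingale. We prove the converse under the following condition.

\begin{assumption}\label{reg}
There are a constant $\kappa$ and a Borel function $\ell:\rz\to[1,\infty)$ such
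that the following hold.
\begin{enumerate}
\item $|f(t,y,z)-f(t,y',z)|\le\kappa\,\ell(z)|y-y'|$ for all $t,y,y',z$. Moreover,
for each $(t,y)$, $\sup_z|f(t',y,z)-f(t,y,z)|/\ell(z)\to0$ as $t'\to t$.
\item Either $\ell\equiv1$, or $f$ is continuous and pointed and for each $r$ there
is $M_r$ such that $\ell(z)\le M_r(1+|z|^2+|f(t,y,z)|)$ whenever $|y|\le r$.
\end{enumerate}
\end{assumption}

The first alternative places no restriction on the dependence on $z$. The second
allows drivers such as $\beta(t,y)g(z)$, where $\beta$ is positive and Lipschitz
and $g$ is any continuous pointed driver.

\begin{thm}\label{closure}
Under Assumption \ref{reg}, a continuous adapted process is a local $f$-martingale
if and only if it is a ucp limit of solutions of \eqref{bsde}.
\end{thm}

The main step concerns multivalued drivers that do not depend on $(t,y)$. Let
$\Gamma\subseteq\rz\times\R^n$ be nonempty, and identify it with
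$G=\D\times\Gamma$. For fixed $\sigma\le\tau$, let $\sE(\Gamma)$ be the set of
processes
\[
  \int_0^\cdot1_{(\sigma,\tau]}(t)\,(-a_t\,dt+Z_t\,dB_t),
\]
where $(Z,a)$ is progressive and takes finitely many values, all in $\Gamma$. Let
$\overline\sE(\Gamma)$ be its ucp closure.

\begin{prop}\label{relax}
If $Y$ is a local $\Gamma$-martingale on $[\sigma,\tau]$, then
$\inc{\sigma}{Y}{\tau}\in\overline\sE(\Gamma)$.
\end{prop}

\begin{proof}
Majorants and the cone $P$ do not depend on $(t,y)$ here. Define
\[
  \Gamma^*=\{(w,b):\ab{p,b}\le c\text{ for every majorant }(p,w,c)\}.
\]
Then $\Gamma\subseteq\Gamma^*$. Also, $(w,b+v)\in\Gamma^*$ whenever
$(w,b)\in\Gamma^*$ and $v\in P^\circ$.

\emph{Step 1. For $(w,b)\in\Gamma^*$ and $\eps>0$, there is a $1$-periodic step
function $(z(s),a(s))$ with values in $\Gamma$ such that}
\begin{equation}\label{mean}
  \int_0^1|z(s)-w|^2\,ds\le\eps,\qquad\Big|\int_0^1a(s)\,ds-b\Big|\le\eps .
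\end{equation}
It suffices to show that $(b,0)$ lies in the closed convex hull of the set
$\{(a,r):(z,a)\in\Gamma,\ r\ge|z-w|^2\}$. If it does not, separation gives $p$,
$\lambda$ and $c$ with $\ab{p,a}-\lambda r\le c<\ab{p,b}$ on that set. Letting
$r\to\infty$ shows that $\lambda\ge0$. So $(p,w,c)$ is a majorant, which
contradicts $(w,b)\in\Gamma^*$.

\emph{Step 2. Let $W\in\sP^2$ and $b\in\sP^1$ satisfy $(W,b)\in\Gamma^*$ a.e.\ on
$(\sigma,\tau]$. Let $K=\inc{\sigma}{K}{\tau}$ be continuous and adapted, with
$K_t-K_s\in P^\circ$ for $s\le t$. Then}
\begin{equation}\label{relaxed}
  \int_0^\cdot1_{(\sigma,\tau]}\,(-b\,dt+W\,dB)-K\in\overline\sE(\Gamma).
\end{equation}
Note that $K$ need not have finite variation. Set $K=0$ at negative times. The
averages $h^{-1}\int_{t-h}^tK_s\,ds$, stopped at $\tau$, converge uniformly to $K$
as $h\to0$, and their derivatives lie in $P^\circ$. Adding such a derivative to $b$
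keeps $(W,b)$ in $\Gamma^*$. So we may assume that $K=0$.

Next, let $(w_l,b_l)_{l\ge1}$ be dense in $\Gamma^*$. Replace $(W_t,b_t)$ by the
first of the points with $l\le m$ that minimizes $|W_t-w_l|^2+|b_t-b_l|$. The
minimum decreases to $0$ as $m\to\infty$, and it is dominated by the term with
$l=1$. So its time integral tends to $0$ a.s., and the corresponding processes
converge in ucp. We may thus assume that $(W,b)=(w_l,b_l)$ on $A_l$, where
$A_1,\dots,A_m$ is a progressive partition of $(\sigma,\tau]$.

Choose $(z_l(s),a_l(s))$ as in \eqref{mean} for $(w_l,b_l)$, and put
$(Z^N_t,a^N_t)=(z_l(Nt),a_l(Nt))$ on $A_l$. For a bounded periodic function $g$,
the functions $g(N\cdot)$ converge weak-$*$ to the mean of $g$. Hence, on each path,
\[
  \limsup_N\int_\sigma^\tau|Z^N-W|^2dt\le\eps T,\qquad
  \limsup_N\sup_{t\in[\sigma,\tau]}\Big|\int_\sigma^t(a^N-b)\,ds\Big|\le\eps T .
\]
The integrands are bounded uniformly in $N$ and $\omega$. By Fatou's lemma and
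Doob's inequality, the upper limit of the expected squared supremum of
$\int1_{(\sigma,\tau]}(Z^N-W)\,dB$ is at most $4\eps T$. Since $\eps$ is arbitrary,
\eqref{relaxed} follows.

\emph{Step 3. Induction on $n$.} There is nothing to prove for $n=0$. If $P$ has
nonempty interior, Proposition \ref{structure} shows that $\inc{\sigma}{Y}{\tau}$
has the form \eqref{relaxed}, and we are done.

Otherwise the convex cone $P$ lies in a hyperplane, so $P^\circ$ contains a line.
After an orthogonal change of coordinates, this line is the last coordinate axis.
Let $\Pi:\R^n\to\R^{n-1}$ delete the last coordinate, and put
$\Gamma'=\{(\Pi z,\Pi a):(z,a)\in\Gamma\}$. If $\phi$ is $\Gamma'$-subharmonic,
then $\phi(t,x,\Pi y)$ is $\Gamma$-subharmonic. So $\Pi Y$ is a local
$\Gamma'$-martingale on $[\sigma,\tau]$. By induction, there are
$X^m\in\sE(\Gamma')$ that converge to $\Pi(\inc{\sigma}{Y}{\tau})$.

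Lift each of the finitely many values of the coefficients of $X^m$ to $\Gamma$.
This gives $\hat X^m\in\sE(\Gamma)$ with $\Pi\hat X^m=X^m$. Let $\tilde X^m$ be
$\hat X^m$ with its last coordinate replaced by that of $\inc{\sigma}{Y}{\tau}$.
The difference $\hat X^m-\tilde X^m$ is continuous and adapted, and takes its
values in a line contained in $P^\circ$. By Step 2,
$\tilde X^m\in\overline\sE(\Gamma)$. Finally,
$\tilde X^m\to\inc{\sigma}{Y}{\tau}$ in ucp.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closure}]
Let $Y$ be a local $f$-martingale. We first approximate it by processes that solve
\eqref{bsde} up to a small error in the arguments $(t,y)$ of the driver. Such
perturbations are familiar from the theory of discontinuous differential equations
\cite{Haj}.

Fix $m$. Apply Lemma \ref{local} to $(t,Y_t)$ and a cover of $\D$ by open sets of
diameter less than $1/m$. Put
\[
  \Gamma_k=\{(z,f(s,y,z)):(s,y)\in U_k,\ z\in\rz\}.
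\]
A $\Gamma_k$-subharmonic function becomes $f$-subharmonic when restricted to
$\{(t,y)\in U_k\}$. So $Y$ is a local $\Gamma_k$-martingale on $[T_k,T_{k+1}]$.
Choose $k_0$ with $\pr[T_{k_0}<T]\le1/m$, and put $\theta_m=T_{k_0}$. For each
$k<k_0$, use Proposition \ref{relax} to approximate $\inc{T_k}{Y}{T_{k+1}}$
uniformly within $1/(mk_0)$, outside an event of probability $1/(mk_0)$. Adding
these approximations to $Y_0$ gives
\[
  X^m=Y_0-\int_0^\cdot a^m\,dt+\int_0^\cdot Z^m\,dB .
\]
Here $(Z^m,a^m)$ takes finitely many values, $X^m\to Y$ in ucp, and
\begin{equation}\label{error}
  a^m_t\in\{f(s,y,Z^m_t):|(s,y)-(t,Y_t)|\le1/m\}\qquad\text{for }0<t\le\theta_m .
\end{equation}

We claim that $I_m=\int_0^T\ell(Z^m_t)\,dt$ is bounded in probability. This is
clear if $\ell\equiv1$. In the other case, fact (a) in the proof of Theorem
\ref{cone} gives \eqref{coerc} near every point. By \eqref{error}, Lemma
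\ref{bound} then applies, with slightly smaller neighborhoods. On the event
$\{\theta_m=T,\ \sup_t|Y_t|\le r-1\}$ we have
$\ell(Z^m)\le M_r(1+|Z^m|^2+|a^m|)$, again by \eqref{error}. The claim follows.

Since $Z^m$ takes finitely many values, Picard iteration gives an adapted solution
of
\[
  Y^m_t=Y_0-\int_0^tf(s,Y^m_s,Z^m_s)\,ds+\int_0^tZ^m_s\,dB_s,\qquad0\le t\le T,
\]
and $Y^m$ solves \eqref{bsde}. By Assumption \ref{reg}, the map
$(t,y)\mapsto f(t,y,\cdot)/\ell$ is continuous for the uniform distance, hence
uniformly continuous on compact sets. So \eqref{error} gives random variables
$\eps_m\to0$ with $|a^m_t-f(t,Y_t,Z^m_t)|\le\eps_m\ell(Z^m_t)$ for
$0<t\le\theta_m$. On $\{\theta_m=T\}$ we obtain
\[
  |Y^m_t-Y_t|\le\sup_s|X^m_s-Y_s|+\eps_mI_m
  +\kappa\int_0^t\ell(Z^m_s)\,|Y^m_s-Y_s|\,ds .
\]
By Gronwall's inequality, $\sup_t|Y^m_t-Y_t|$ is at most
$(\sup_s|X^m_s-Y_s|+\eps_mI_m)e^{\kappa I_m}$ on that event. This tends to $0$ in
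probability.
\end{proof}

\begin{cor}\label{equiv}
For a continuous driver that satisfies Assumption \ref{reg}, the following are
equivalent:
\begin{enumerate}
\item $f$ is locally quadratic;
\item every local $f$-martingale is a solution;
\item the set of solutions is closed under ucp convergence.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem \ref{main} gives $1\Rightarrow2$, and Theorem \ref{closure} gives
$2\Leftrightarrow3$. Assume 2. Since $f(t,y,0)$ grows at most linearly in $y$,
Theorem \ref{main} shows that $f$ is quadratic at some point $(t_0,y_0)$. Then
$\ell(z)\le M(1+|z|^2)$ for some $M$, by part 2 of Assumption \ref{reg}. By part 1,
$\sup_z|f(t,y,z)-f(t_0,y_0,z)|/\ell(z)$ is bounded for $(t,y)$ in compact sets.
Hence $f$ is locally quadratic.
\end{proof}

\begin{rmk}\label{all}
Let $n=1$ and let $f=f(z)$ be continuous. The closure of the set of solutions is
then explicit.
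\begin{enumerate}
\item If $f(z)/(1+|z|^2)$ is bounded, the closure is the set of solutions itself.
\item If the ratio is bounded below but not above, the closure consists of the
continuous supersolutions, that is, of the processes \eqref{gen} with $K$
nondecreasing. The opposite case is symmetric.
\item If the ratio is unbounded in both directions, as for $f(z)=z^3$ with $d=1$,
the closure contains every continuous adapted process.
\end{enumerate}
In the last case, Lemma \ref{easy} gives $\nabla_y\phi=0$ for every
$f$-subharmonic $\phi$. Such a $\phi$ is locally a function of $(t,x)$ with
$\phi_t+\frac12\Delta_x\phi\ge0$. By Lemma \ref{local}, every continuous adapted
process is then a local $f$-martingale.
\end{rmk}

\begin{rmk}
Theorem \ref{closure} does not extend to all continuous drivers. In fact, neither
the bound on $\ell$ nor pointedness can be dropped from the second alternative in
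Assumption \ref{reg}.
\begin{enumerate}
\item Let $n=d=1$ and $f(y,z)=-|z|^3/\max(1,|y|^{1/2}|z|)$. This driver is
continuous and pointed, and it satisfies part 1 of the assumption with
$\ell=1+|z|^5$. Define $s$ by $s(0)=0$ and
$s'(y)=\exp(-2\int_0^y|r|^{-1/2}dr)$. For any solution we have $Z=0$ a.e.\ on
$\{Y=0\}$, and $|f(Y,Z)|\le Z^2|Y|^{-1/2}$ elsewhere. The It\^o--Tanaka formula
therefore shows that $s(Y)$ is a local supermartingale, and this property passes
to ucp limits.

On the other hand, $V(0)=\{-1\}$. The construction \eqref{geod} with $y_0=0$ has
$u'(0)=1$ and $u''\ge0$. It gives a local $f$-martingale $Y\ge0$ on $[0,T]$ that
starts at $0$ and does not vanish identically. For this process $s(Y)$ is not a
local supermartingale.

\item Let $n=2$, $d=1$ and $f(t,y,z)=(z^1)^3\,(1,h(t))$, where $h$ is Lipschitz
but is not $C^1$ on any interval. With $\ell=1+|z^1|^3$, all conditions other than
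pointedness hold. By Lemma \ref{easy}, each $f$-subharmonic $\phi$ satisfies
$\phi_{y^1}+h(t)\phi_{y^2}=0$. Hence
$\phi(t,x,y^1+r,y^2+rh(t))=\phi(t,x,y)$ for small $r$. If $\phi_{y^2}\ne0$ at some
point, the implicit function theorem, applied with a fixed small $r\ne0$, makes
$h$ a $C^1$ function on an interval. So $\nabla_y\phi=0$, and as in Remark
\ref{all} every continuous adapted process is a local $f$-martingale.

However, $Y^2_t-h(t)Y^1_t+\int_0^th'(r)Y^1_r\,dr$ is a local martingale for every
solution, and so for every ucp limit of solutions. The process $Y_t=(0,t)$ is
therefore not such a limit.
\end{enumerate}
\end{rmk}

\end{document}
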